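\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{convention}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\overline J}
\newcommand{\bJbar}{\overline{\mathbb J}}
\newcommand{\q}{\underline q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sEnd}{\mathcal End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
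\DeclareMathOperator{\rk}{rk}

\title{A short proof of the structure theorem for fine compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melo, Rapagnetta and Viviani described the fine compactified Jacobians of a reduced curve with locally planar singularities: they are connected, reduced local complete intersections with trivial dualizing sheaf, they are smooth exactly at the line bundles, and their number of components is the complexity of the curve. We give a short proof of their theorem, in any characteristic, without semiuniversal deformations or N\'eron models. We also compute the dimension of every tangent space, which repairs the original proof of the bound on the embedding dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Aim and motivation}

Let $X$ be a connected reduced projective curve over an algebraically closed field $k$ of any characteristic. Its generalized Jacobian $J(X)$, the group of line bundles of degree zero on every component, is in general not proper. Esteves \cite{Est} compactified unions of copies of $J(X)$ by fine moduli spaces of torsion-free sheaves. When the singularities of $X$ are locally planar, as they are for reduced spectral curves, the basic geometry of these spaces is given by Theorem A of Melo--Rapagnetta--Viviani \cite{MRV}. Our purpose is to prove the whole of that theorem by direct arguments.

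\subsection*{Our results}

We first recall the terms of the statement. Let $C_1,\ldots,C_\gamma$ be the irreducible components of $X$. A \emph{polarization} is a vector $\q\in\mathbb Q^\gamma$ whose sum $|\q|$ is an integer. For a subcurve $Y$, put $\q_Y=\sum_{C_i\subseteq Y}\q_i$. The polarization is \emph{general} if $\q_Y\notin\Z$ whenever $Y$ is a proper subcurve such that both $Y$ and its complement $Y^c$ are connected. A rank-1 torsion-free sheaf $I$ with $\chi(I)=|\q|$ is \emph{$\q$-semistable} if
\[
\chi(I_Y)\geq \q_Y\quad\text{for every proper subcurve }Y,
\]
where $I_Y$ is $I_{|Y}$ modulo torsion. It is \emph{$\q$-stable} if all these inequalities are strict. For general $\q$, the \emph{fine compactified Jacobian} $\J_X(\q)$ is the moduli scheme of $\q$-stable sheaves, and $J_X(\q)$ is its open subset of line bundles.

For $i\neq j$, let $a_{ij}$ be the length of the scheme $C_i\cap C_j$. Define $\Delta:\Z^\gamma\to\Z^\gamma$ by $(\Delta u)_i=\sum_{j\neq i}a_{ij}(u_i-u_j)$. The \emph{complexity} $c(X)$ is the index of $\Delta\Z^\gamma$ in the lattice of integer vectors with sum zero.

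\begin{thmA}[Melo--Rapagnetta--Viviani]
Suppose that $X$ has locally planar singularities and arithmetic genus $g$, and let $\q$ be a general polarization. Then:
\begin{enumerate}[(i)]
\item $\J_X(\q)$ is a reduced local complete intersection, of embedding dimension at most $2g$ at each point;
\item $J_X(\q)$ is the smooth locus of $\J_X(\q)$ and is dense, and $\J_X(\q)$ has pure dimension $g$;
\item $\J_X(\q)$ is connected;
\item the dualizing sheaf of $\J_X(\q)$ is trivial;
\item $J_X(\q)$ is a disjoint union of $c(X)$ copies of $J(X)$, so that $\J_X(\q)$ has $c(X)$ irreducible components.
\end{enumerate}
\end{thmA}

In \cite{MRV}, parts (i) and (ii) are deduced through the Abel map from the theorems of Altman--Iarrobino--Kleiman \cite{AIK} and Brian\c con--Granger--Speder \cite{BGS} on the Hilbert scheme $X^{[n]}$. For (iii) and (iv), the polarization is spread over the semiuniversal deformation space of $X$. The resulting universal Jacobian is shown to be regular by a theorem of Fantechi--G\"ottsche--van Straten \cite{FGvS}, and its dualizing sheaf is computed in codimension one from Arinkin's result for integral curves \cite[Cor.~9]{Ari}. Part (v) combines a regular smoothing of $X$ with the theorems of Kass \cite{Kas} and Raynaud \cite{Ray} on N\'eron models. The recent extension to other stability conditions by Fava--Pagani--Viviani \cite[\S8]{FPV} also works over the semiuniversal deformation space.

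We use none of these results. The main new step is the proof of (iv), which takes place on the fixed curve $X$. Adjunction in the Hilbert scheme of a surface shows that the dualizing sheaf of $X^{[n]}$ is the determinant of the tautological bundle $\omega_X^{[n]}$. The Euler sequence shows that the relative dualizing sheaf of the Abel map is the same determinant, and the two cancel.

The smooth locus and the bound $2g$ both come from one local computation, which gives
\begin{equation}\label{E:tangent}
\dim T_I\J_X(\q)=g+e(I)=2g-h^1(X,\sEnd(I)),\qquad e(I):=\operatorname{length}\bigl(\sEnd(I)/\cO_X\bigr).
\end{equation}
In \cite{MRV} the bound is derived from a covering by Abel maps of degree $g$, which need not exist for reducible curves (Remark \ref{R:gap}). Part (v) is obtained by minimizing a quadratic function on $\Z^\gamma$. For (iii) we use one explicit deformation of $X$, and we need only the properness of its compactified Jacobian.

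Apart from textbook material, the proof rests on three results: the construction and properness of the moduli spaces (Facts \ref{F:moduli} and \ref{F:relative}), the embedding of $X$ in a smooth surface (\ref{N:surface}), and the smoothness of the Hilbert scheme of a surface (Fact \ref{F:Fog}).

Several ideas are borrowed. Viewing $X^{[n]}$ as a zero scheme and counting dimensions is the method of \cite{AIK}. The bound in Lemma \ref{L:dim} is Iarrobino's \cite{Iar}, and its link with commuting matrices is well known, see \cite{Bar}. The description of the Abel map by a projective bundle is due to Altman--Kleiman \cite{AK1}. Lemma \ref{L:canS} is a form of the known formula for the canonical bundle of the Hilbert scheme of a surface; see \cite{Bea}, and \cite{AGKS} for the plane in positive characteristic. The singular locus of $X^{[n]}$ was found in \cite{BGS}, and local computations close to ours appear in \cite[\S C]{FGvS}. For nodal curves, the combinatorial count in (v) is due to Busonero and Melo--Viviani \cite{MV}; our minimization follows the Voronoi picture of Oda--Seshadri \cite{OS}. Proving connectedness by specialization is the idea of \cite{MRV}. Finally, for integral curves, Jiang--Lin \cite[Prop.~2.1]{JL} go in the direction opposite to ours: they deduce the dualizing sheaf of $X^{[n]}$ from Theorem A(iv).

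\subsection*{Outline of the paper}

Section \ref{S:Jac} recalls the moduli spaces and counts the stable multidegrees. Section \ref{S:Hilb} studies $X^{[n]}$. Section \ref{S:Abel} passes from $X^{[n]}$ to $\J_X(\q)$ and proves everything except connectedness, which is treated in Section \ref{S:conn}.

\subsection*{Notations}

\begin{convention}
From now on $X$ and $\q$ are as in Theorem A, and $\J:=\J_X(\q)$. We write $X_{\rm sm}$ and $X_{\rm sing}$ for the smooth and singular loci. A \textbf{subcurve} is a reduced union of components, and it is \textbf{proper} if it differs from $\emptyset$ and $X$. We identify subcurves with subsets of $\{1,\ldots,\gamma\}$, and set $\delta_Y=\sum_{i\in Y,\,j\notin Y}a_{ij}$.
\end{convention}

\begin{convention}\label{N:surface}
A reduced projective curve with locally planar singularities embeds in a smooth quasi-projective surface \cite{KA}. We fix such an embedding $X\subset S$. The dualizing sheaf $\omega_X=\omega_S(X)_{|X}$ is then invertible. For subcurves $Y$, $Z$ without common components, the length of $Y\cap Z$ is the intersection number $\sum_{i\in Y,\,j\in Z}a_{ij}$.
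\end{convention}

\begin{convention}
For $V=X$ or $S$, we denote by $V^{[n]}$ the \textbf{Hilbert scheme} of subschemes of length $n$. A line bundle $L$ on $V$ gives a vector bundle $L^{[n]}$ of rank $n$ on $V^{[n]}$, whose fiber at $D$ is $H^0(L_{|D})$. The ideal sheaf of $D\subset X$ is $I_D$.
\end{convention}

\section{Fine compactified Jacobians}\label{S:Jac}

In this section we recall the existence of $\J$ and determine the line bundles that it contains.

\subsection{The moduli space}

A sheaf is \emph{simple} if its only endomorphisms are the scalars. For the following, see \cite[\S5 and Thm.~7.4]{AK1}, \cite[Thm.~3.4]{AK2} and \cite[Prop.~1 and Thms.~A, B, C]{Est}.

\begin{fact}[Altman--Kleiman, Esteves]\label{F:moduli}
The simple rank-1 torsion-free sheaves on $X$ are parametrized by a scheme $\bJbar_X$ with a universal sheaf $\I$. Every flat family of such sheaves over a scheme $T$ is, up to a line bundle from $T$, the pull-back $\I_T$ of $\I$ along a unique morphism $T\to\bJbar_X$, and its endomorphisms are the functions on $T$. Simplicity is an open condition in flat families. The $\q$-stable sheaves are simple, and they form an open subscheme $\J\subseteq\bJbar_X$ which is projective.
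\end{fact}

We also need the following standard observation (cf.\ \cite[Lemma 2.18]{MRV}).

\begin{lemma}\label{L:stable}
Every $\q$-semistable sheaf $I$ is $\q$-stable.
\end{lemma}
\begin{proof}
Suppose that $\chi(I_Y)=\q_Y$ for a proper subcurve $Y$. Equality then holds for each connected component of $Y$, so we may take $Y$ connected. The kernel of $I\to I_Y$ is a direct sum of sheaves $K_j$ supported on the connected components $Z_j$ of $Y^c$. Since $I/K_j=I_{Z_j^c}$, semistability gives $\chi(K_j)\leq\q_{Z_j}$. The sum of these inequalities is an equality, so $\q_{Z_1}=\chi(K_1)\in\Z$. But $Z_1^c$ is connected, because every $Z_j$ meets $Y$. This contradicts the generality of $\q$.
\end{proof}

\subsection{Stable multidegrees}

\begin{prop}\label{P:count}
The scheme $J_X(\q)$ is a disjoint union of $c(X)$ copies of $J(X)$.
\end{prop}
\begin{proof}
The line bundles of multidegree $d\in\Z^\gamma$ form an open and closed copy of $J(X)$ in $\Pic(X)$. Attach to $d$ the vector $x$ with
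\[
x_i=d_i+\chi(\cO_{C_i})-\q_i-\tfrac12\delta_{C_i},
\]
and write $x_Y=\sum_{i\in Y}x_i$. If $L$ has multidegree $d$, then adding one component at a time and using \ref{N:surface} gives
\[
\chi(L_{|Y})-\q_Y=\sum_{i\in Y}\chi(L_{|C_i})-\sum_{i<j,\ i,j\in Y}a_{ij}-\q_Y=x_Y+\tfrac12\delta_Y.
\]
So $L$ is semistable if and only if $x_X=0$ and $x_Y\geq-\delta_Y/2$ for all $Y$. In that case Lemma \ref{L:stable}, applied to $Y$ and $Y^c$, gives $|x_Y|<\delta_Y/2$ for every proper $Y$. The multidegrees with $x_X=0$ form $c(X)$ classes modulo $\Delta\Z^\gamma$. We show that each class has exactly one semistable member.

\emph{Existence.} Given $x$ with $x_X=0$, consider
\[
F(u)=u\cdot\Delta u+2x\cdot u=\sum_{i<j}a_{ij}(u_i-u_j)^2+2x\cdot u
\]
on $\Z^\gamma/\Z(1,\ldots,1)$. Its quadratic part is positive definite because $X$ is connected, so $F$ attains a minimum at some $u$. If $1_Y$ is the indicator vector of $Y$, then
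\[
0\leq F(u+1_Y)-F(u)=\delta_Y+2(x+\Delta u)_Y.
\]
Hence $d+\Delta u$ is semistable.

\emph{Uniqueness.} Suppose that $d$ and $d+\Delta u$ are semistable and that $u$ is not constant. The indices at which $u$ is largest form a proper subcurve $Y$, and
\[
(x+\Delta u)_Y-x_Y=\sum_{i\in Y,\,j\notin Y}a_{ij}(u_i-u_j)\geq\delta_Y.
\]
This is impossible, since both terms on the left have absolute value less than $\delta_Y/2$.
\end{proof}

\section{Hilbert schemes of points}\label{S:Hilb}

Here we prove the properties of $X^{[n]}$ that will be transferred to $\J$.

\begin{thm}\label{T:Hilb}
Let $n\geq1$.
\begin{enumerate}[(i)]
\item $X^{[n]}$ is a reduced local complete intersection of pure dimension $n$, in which the subschemes of $X_{\rm sm}$ are dense.
\item $\omega_{X^{[n]}}\cong\det\omega_X^{[n]}$.
\item For $D\in X^{[n]}(k)$ we have $\dim T_DX^{[n]}=n+e(I_D)$. Moreover, $e(I_D)=0$ if and only if $I_D$ is invertible.
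\end{enumerate}
\end{thm}

The proof takes place inside $S^{[n]}$, which we examine first.

\subsection{The Hilbert scheme of the surface}

\begin{fact}[Fogarty \cite{Fog}]\label{F:Fog}
The scheme $S^{[n]}$ is smooth of pure dimension $2n$.
\end{fact}

\begin{lemma}\label{L:dim}
The subschemes in $S^{[n]}$ whose support is a given set of $r$ points form a family of dimension at most $n-r$.
\end{lemma}
\begin{proof}
Treating each point separately, we may assume $r=1$. An ideal of colength $n$ in $k[[x,y]]$ is the same as a $\mathrm{GL}_n$-orbit of triples $(\alpha,\beta,v)$, where $\alpha,\beta$ are commuting nilpotent $n\times n$ matrices and $v$ generates $k^n$ under them. These orbits are free.

There are finitely many nilpotent conjugacy classes. The commuting pairs $(\alpha,\beta)$ with $\alpha$ in a given class form a variety of dimension $n^2$, the dimension of the class plus that of the centralizer. The centralizer is a vector space containing the identity, so requiring $\beta$ to be nilpotent lowers the dimension. Thus the triples have dimension at most $n^2-1+n$, and the ideals have dimension at most $n-1$.
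\end{proof}

\begin{lemma}\label{L:canS}
For every line bundle $L$ on $S$, we have $\omega_{S^{[n]}}\otimes\det L^{[n]}\cong\det(\omega_S\otimes L)^{[n]}$.
\end{lemma}
\begin{proof}
At a reduced subscheme $\{p_1,\ldots,p_n\}$, an ordering of the points identifies both sides with the tensor product of the fibers of $\omega_S\otimes L$ at the $p_i$. A change of ordering multiplies both identifications by its sign, since $\dim S$ is even. By \'etale descent we get an isomorphism $\theta$ over the open set of reduced subschemes.

By Lemma \ref{L:dim}, the subschemes supported at $r$ variable points have dimension at most $n+r$. So the reduced subschemes are dense, and those with $r\leq n-2$ have codimension at least two. As $S^{[n]}$ is smooth, it suffices to show that $\theta$ extends to an isomorphism near each $Z$ consisting of one double point and $n-2$ simple points.

Choose a neighborhood of $Z$ in $S$ on which $L$ is trivial and which has an \'etale map $(x,y)$ to $\mathbb A^2$ such that $x$ embeds $Z$ in $\mathbb A^1$. This only requires prescribing the $1$-jets of $x$ and $y$ at the points of $Z$. Near $Z$, the bundle $\cO_S^{[n]}$ has the basis $1,x,\ldots,x^{n-1}$. Hence on the universal subscheme
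\[
x^n=\sum_{j<n}s_jx^j,\qquad y=\sum_{j<n}t_jx^j,
\]
for regular functions $s_j,t_j$ on a neighborhood of $Z$ in $S^{[n]}$. These $2n$ functions are \'etale coordinates at $Z$. Indeed, a first-order deformation of $Z$ along which they are constant has constant image in $\mathbb A^2$, and so it is trivial because $(x,y)$ is \'etale.

The form $dx\wedge dy$ identifies $L^{[n]}$ with $(\omega_S\otimes L)^{[n]}$ near $Z$. Under this identification, $\theta$ becomes the trivialization of $\omega_{S^{[n]}}$ by $\bigwedge_i(dx_i\wedge dy_i)$, where $(x_i,y_i)$ are the coordinates of $p_i$. Put $v=\prod_{i<j}(x_j-x_i)$. Up to sign, the $s_j$ are the elementary symmetric functions of the $x_i$, so $\bigwedge ds_j=\pm v\bigwedge dx_i$. From $y_i=\sum_jt_jx_i^j$ we get $\bigwedge dy_i=v\bigwedge dt_j$ modulo the $dx_i$. Therefore
\[
\bigwedge_i(dx_i\wedge dy_i)=\pm\bigwedge_jds_j\wedge\bigwedge_jdt_j,
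\]
and this form generates $\omega_{S^{[n]}}$ at $Z$.
\end{proof}

\subsection{The Hilbert scheme of the curve}

\begin{proof}[Proof of Theorem \ref{T:Hilb}]
Part (i): the equation of $X$ gives a section of the rank $n$ bundle $\cO_S(X)^{[n]}$ whose zero scheme is $X^{[n]}$. So every component of $X^{[n]}$ has dimension at least $n$. By Lemma \ref{L:dim}, the subschemes of $X$ supported at $r$ points, one of which is singular, have dimension at most $(n-r)+(r-1)=n-1$. Hence the open set $(X_{\rm sm})^{[n]}$, which is smooth of dimension $n$, is dense. It follows that the section is regular and that $X^{[n]}$ is a local complete intersection. Being Cohen--Macaulay and generically smooth, it is reduced.

Part (ii): by adjunction, $\omega_{X^{[n]}}$ is the restriction of $\omega_{S^{[n]}}\otimes\det\cO_S(X)^{[n]}$. By Lemma \ref{L:canS}, this is the restriction of $\det\omega_S(X)^{[n]}$, which is $\det\omega_X^{[n]}$.

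Part (iii): the tangent space $\Hom(I_D,\cO_D)$ is a direct sum over the points $p$ of $D$. Fix $p$, and put $A=\cO_{S,p}$, $R=\cO_{X,p}=A/(f)$ and $B=\cO_{D,p}=R/\fa=A/\fb$. Let $m$ be the length of $B$, and let $\fa^{-1}=(R:\fa)=\Hom_R(\fa,R)$. Applying $\Hom_A(-,B)$ to
\begin{equation}\label{E:ext}
0\to A\xrightarrow{\ f\ }\fb\to\fa\to0
\end{equation}
gives the exact sequence
\[
0\to\Hom_R(\fa,B)\to\Hom_A(\fb,B)\to B\xrightarrow{\ \partial\ }\Ext^1_A(\fa,B).
\]
By Fact \ref{F:Fog}, $\Hom_A(\fb,B)$ has dimension $2m$. Thus $\dim\Hom_R(\fa,B)=m+\rk\partial$.

Since $f$ kills $\fa$, the sequence $0\to A\xrightarrow{f}A\to R\to0$ gives $\Ext^1_A(\fa,A)\cong\fa^{-1}$. The extension \eqref{E:ext} is the pull-back of this sequence along $\fa\subset R$, so its class corresponds to $1\in\fa^{-1}$. The $A$-module $\fa$ has depth one, hence projective dimension one, and so
\[
\Ext^1_A(\fa,B)=\Ext^1_A(\fa,A)\otimes_AB=\fa^{-1}/\fa\fa^{-1},\qquad\partial(1)=1.
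\]
The image of $\partial$ is therefore $R/\fa\fa^{-1}$, which vanishes exactly when $\fa$ is invertible.

It remains to compute its length. The ring $R$ is Gorenstein of dimension one. So $(R:-)$ is an inclusion-reversing involution on the fractional ideals containing a nonzerodivisor, and it preserves lengths of quotients \cite[\S6]{Bas}. It sends $\fa\fa^{-1}$ to $((R:\fa^{-1}):\fa)=(\fa:\fa)$. Hence $\rk\partial$ is the length of $(\fa:\fa)/R$, the stalk of $\sEnd(I_D)/\cO_X$ at $p$. Summing over $p$ finishes the proof.
\end{proof}

\section{The Abel map}\label{S:Abel}

We now cover $\J$ by a single Abel map of large degree, and read off its properties from Theorem \ref{T:Hilb}. Note that $\J\neq\emptyset$ by Proposition \ref{P:count}.

Let $E\subset X_{\rm sm}$ be a reduced divisor with two points on each component of $X$. For $I\in\J$ we have $H^0(I\otimes\omega_X(E-mE))=0$ when $m\gg0$, since $I$ is torsion-free. By semicontinuity and quasi-compactness, one $m$ works for all $I$. Tensoring with $\cO_X(-mE)$ identifies $\J$ with the fine compactified Jacobian of the polarization $(\q_i-2m)_i$, and it preserves invertibility and $\sEnd(I)$. So in this section we may assume that
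\begin{equation}\label{E:van}
H^0(X,I\otimes\omega_X(E))=0\quad\text{for all }I\in\J.
\end{equation}
Put $n=1-g-|\q|$. Let $H\subseteq X^{[n]}$ be the open subscheme of those $D$ with $I_D\in\J$. The \emph{Abel map} $H\to\J$ sends $D$ to $I_D$.

\begin{prop}\label{P:Abel}
There is a $\PP^{n-g}$-bundle $\rho:P\to\J$ with the following properties.
\begin{enumerate}[(i)]
\item As a scheme over $\J$, $H$ is an open subscheme of $P$, and its complement has codimension at least two in every fiber. In particular, the Abel map is smooth and surjective, of relative dimension $n-g$.
\item On $H$ we have $\omega_{P/\J}\cong\det\omega_X^{[n]}$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\pi$ for any projection $X\times T\to T$. By \eqref{E:van}, the sheaves $I\otimes\omega_X$ have no sections. So $W=R^1\pi_*(\I\otimes\omega_X)$ is a vector bundle on $\J$ which commutes with base change, of rank $-\chi(I\otimes\omega_X)=n+1-g$. Let $P$ be the bundle of its rank one quotients.

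Part (i): for $T\to\J$ and a line bundle $N$ on $T$, relative duality gives
\[
\Hom(W_T,N)=\Hom(\I_T\otimes\pi^*N^{-1},\cO_{X\times T}),
\]
compatibly with base change. Thus $P$ parametrizes, up to isomorphism of $N$, the maps $\varphi:\I_T\otimes\pi^*N^{-1}\to\cO_{X\times T}$ that are nonzero on every fiber. Injectivity on the fibers is an open condition. It holds exactly when $\varphi$ is an isomorphism onto the ideal of a $T$-flat subscheme, which then has length $n$. Conversely, by Fact \ref{F:moduli}, the ideal of a $T$-point of $H$ has the form $\I_T\otimes\pi^*N^{-1}$, uniquely up to isomorphism of $N$. So $H$ is the open subscheme of $P$ where $\varphi$ is injective, and the universal subscheme $\mathcal D\subset X\times H$ has ideal $\I_H\otimes\pi^*\cO_P(-1)$.

By \eqref{E:van} and Serre duality, $\Ext^1(I,\cO_X(-E))=0$. So the evaluation map
\[
\Hom(I,\cO_X)\to\Hom(I,\cO_E)\cong k^{2\gamma}
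\]
is surjective. A map $I\to\cO_X$ that is not injective vanishes generically on some $C_i$, hence at both points of $E\cap C_i$. Such maps therefore lie in a union of $\gamma$ linear subspaces of codimension two.

Part (ii): tensor the ideal sequence of $\mathcal D$ with $\omega_X$ and push it forward to $H$. This gives an exact sequence of vector bundles
\[
0\to H^0(\omega_X)\otimes\cO_H\to\omega_X^{[n]}\to\rho^*W\otimes\cO_P(-1)\to H^1(\omega_X)\otimes\cO_H\to0.
\]
The two middle terms thus have isomorphic determinants. By the Euler sequence, the determinant of $\rho^*W\otimes\cO_P(-1)$ is $\omega_{P/\J}$.
\end{proof}

\begin{proof}[Proof of Theorem A, except part (iii)]
Parts (i) and (ii): being reduced and being a local complete intersection descend along smooth surjections. So Theorem \ref{T:Hilb}(i) and Proposition \ref{P:Abel}(i) show that $\J$ has both properties, that it has pure dimension $g$, and that $J_X(\q)$ is dense. Every closed point of $\J$ has the form $I=I_D$, and Theorem \ref{T:Hilb}(iii) gives
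\[
\dim T_I\J=n+e(I)-(n-g)=g+e(I).
\]
Hence $\J$ is smooth at $I$ exactly when $e(I)=0$, that is, when $I$ is invertible. Since $I$ is simple, $e(I)=\chi(\sEnd(I))-\chi(\cO_X)=g-h^1(\sEnd(I))$. This proves \eqref{E:tangent} and the bound $2g$.

Part (iv): on $H$, Theorem \ref{T:Hilb}(ii) and Proposition \ref{P:Abel}(ii) give
\[
\rho^*\omega_{\J}\cong\omega_H\otimes\omega_{P/\J}^{-1}\cong\det\omega_X^{[n]}\otimes\bigl(\det\omega_X^{[n]}\bigr)^{-1}\cong\cO_H.
\]
The scheme $P$ is Cohen--Macaulay, and $P\setminus H$ has codimension at least two. So this trivialization and its inverse extend to $P$. Therefore $\omega_{\J}\cong\rho_*\rho^*\omega_{\J}\cong\rho_*\cO_P=\cO_{\J}$.

Part (v): combine Proposition \ref{P:count} with the density of $J_X(\q)$ and the irreducibility of $J(X)$.
\end{proof}

\begin{remark}\label{R:gap}
The proof of the bound $2g$ in \cite{MRV} uses Proposition 2.5 there, according to which every simple rank-1 torsion-free sheaf is $I_D\otimes M$ for some $D$ of length $g$ and some line bundle $M$. This can fail. Let $X$ be three lines through a point $p\in\PP^2$, so that $g=1$. Let $I\subset\bigoplus\cO_{C_i}$ consist of the triples of functions that agree at $p$; this sheaf also occurs in \cite[\S7]{MRV}. It is stable for $\q=(\frac13,\frac13,\frac13)$. For a rank-1 torsion-free sheaf $F$, the colength of $F$ in $\bigoplus F_{C_i}$ is unchanged by twisting with line bundles. It equals $2$ for $I$, $1$ for the ideal of $p$, and $3$ for the ideal of any other point. So $I$ lies in the image of no Abel map of degree $g$.
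\end{remark}

\section{Connectedness}\label{S:conn}

To finish, we deform $X$ to an integral curve over $k[[t]]$. We need the relative form of the construction of $\J$, from \cite[Thms.~A and B]{Est}.

\begin{fact}[Esteves]\label{F:relative}
Let $\X\to T$ be a flat projective family of geometrically connected and geometrically reduced curves over a Noetherian scheme. Assume that there are finitely many sections through the smooth locus such that every component of every fiber is geometrically integral and meets one of them. Let $\E$ be a vector bundle on $\X$ of rank $r$ and relative degree divisible by $r$, and polarize each geometric fiber by $Y\mapsto-\deg(\E_{|Y})/r$. Then the simple semistable rank-1 torsion-free sheaves on the fibers are parametrized by a scheme of finite type and universally closed over $T$. Its open subscheme of stable sheaves is separated over $T$.
\end{fact}

\begin{lemma}\label{L:deform}
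There is a flat projective family $\X\to\Spec k[[t]]$ with special fiber $X$ whose generic fiber $\X_\eta$ is geometrically integral. Every point of $X_{\rm sm}$ lies on a section, and every line bundle on $X$ extends to $\X$.
\end{lemma}
\begin{proof}
Choose an affine open set $S'\subset S$ containing $X_{\rm sing}$ on which $X$ has an equation $f$. The equation $f=t$ defines a formal deformation of $X\cap S'$. It is trivial over the smooth affine curve $X_{\rm sm}\cap S'$, so we can glue it to the trivial deformation of $X_{\rm sm}$. An ample line bundle lifts to the resulting formal deformation of $X$, because $H^2(X,\cO_X)=0$. Grothendieck's algebraization theorem \cite[Thm.~5.4.5]{EGA} then gives a flat projective family $\X$.

By Hensel's lemma, every point of $X_{\rm sm}$ lies on a section through the smooth locus. Every line bundle on $X$ is given by a divisor supported on $X_{\rm sm}$, so it extends to $\X$.

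The completed local ring of $\X$ at a closed point $p$ is either $\widehat\cO_{S,p}[[t]]/(f-t)\cong\widehat\cO_{S,p}$, or $\widehat\cO_{X,p}[[t]]$ with $p\in X_{\rm sm}$. So $\X$ is regular. It is also connected, hence integral. Thus $\X_\eta$ is an integral curve with a smooth rational point, and such a curve is geometrically integral.
\end{proof}

\begin{proof}[Proof of Theorem A(iii)]
Choose $r>0$ with $r\q\in\Z^\gamma$, and extend a line bundle of multidegree $-r\q$ to a line bundle $\mathcal N$ on $\X$. Apply Fact \ref{F:relative} to $\E=\mathcal N\oplus\cO_{\X}^{\oplus(r-1)}$. Semistability and stability agree on $X$ by Lemma \ref{L:stable}, and on the geometric generic fiber because it is irreducible. We obtain a proper $k[[t]]$-scheme $\mathcal J$ with special fiber $\J$.

Distinct connected components of $\J$ lie in distinct connected components of $\mathcal J$. This follows from Stein factorization, since a finite $k[[t]]$-algebra is a product of local rings. By part (ii), each connected component of $\J$ contains a line bundle. Extending it to $\X$ gives a section of $\mathcal J$ whose generic point lies in $\Pic^{|\q|+g-1}(\X_\eta)\subseteq\mathcal J$. This last scheme is connected, because $\X_\eta$ is geometrically integral. So all of $\J$ lies in one connected component of $\mathcal J$, and $\J$ is connected.
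\end{proof}

\end{document}
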